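\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Bl}{\mathcal{B}^l}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\oo}{{\overline{\omega}}}
\newcommand{\whPhi}{{\widehat{\Phi}}}

\begin{document}

\title[Transforms of stable sheaves: a short proof]{Fourier-Mukai transforms and limit stability on Weierstrass elliptic surfaces: a short proof}
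\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Liu, Lo and Martinez constructed a limit of Bridgeland stability conditions on a Weierstra{\ss} elliptic surface, called $Z^l$-stability, and gave conditions for the Fourier-Mukai transform of a stable sheaf to be $Z^l$-stable or $Z^l$-semistable. We give a short, self-contained proof of their theorem. The inverse transform of the limit heart is a tilt of the category of coherent sheaves, described by two sign conditions. These conditions give the stability of the transforms directly, and they give the Harder-Narasimhan property through a single finiteness statement for chains of subobjects.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Relative Fourier-Mukai transforms have been a standard tool for studying sheaves on elliptic surfaces since Bridgeland's work \cite{FMTes}; see \cite{FMNT} for a survey. Results on the preservation of stability usually fix the Chern character first, and then choose a polarisation adapted to it. Liu, Lo and Martinez \cite{LLM}, continuing work of Lo \cite{Lo14,Lo17}, instead found one notion of stability that describes the transforms of slope stable sheaves for all Chern characters at once. In this article we give a shorter proof of their main theorem.

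Let $p\colon X\to B$ be a Weierstra{\ss} elliptic surface with section $\Theta$ and fiber class $f$, let $e=-\Theta^2$, and let $\Phi$ be the autoequivalence of $D^b(X)$ defined by the relative Poincar\'e sheaf. An ample class $\omega$ determines a tilt $\Bc_\omega$ of $\Coh(X)$ and a central charge
\[
Z_\omega=-\ch_2+\tfrac{\omega^2}{2}\ch_0+i\,\omega\ch_1
\]
as in \cite{SCK3,AB}. Fix real numbers $m,\alpha>0$ with $\Theta+mf$ ample. We let $v\to\infty$ in the family
\[
\omega=u(\Theta+mf)+vf,\qquad u,v>0,\qquad \omega^2=2(\alpha+m-e),
\]
and we put
\[
\oo=\alpha^{-1}(\Theta+mf)+f,\qquad
\delta=\alpha\,\oo\,\ch_1-\tfrac e2\ch_0,\qquad
\chi=\ch_2-\tfrac e2 f\ch_1 .
\]

\begin{thm}[{\cite[Theorem 1.1]{LLM}}]\label{thm:main}
With this notation, the following hold.
\begin{enumerate}
\item As $v\to\infty$, the hearts $\Bc_\omega$ have a limit $\Bl$, on which $Z_\omega$ defines a polynomial stability condition $Z^l$.
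\item Let $E$ be a $\mu_\oo$-stable torsion-free sheaf. Then $\Phi E[1]$ lies in $\Bl$. It is $Z^l$-stable if $\delta(E)>0$, and $Z^l$-semistable if $\delta(E)=0$.
\item Let $E$ be a $\mu_\oo$-stable locally free sheaf. Then $\Phi E[1]$ is $Z^l$-stable, whatever the sign of $\delta(E)$.
\item Let $\Ec$ be a 1-dimensional twisted $\oo$-Gieseker semistable sheaf. Then $\Phi\Ec$ is $Z^l$-semistable. It lies in $\Bl$ if $\chi(\Ec)>0$, and in $\Bl[-1]$ otherwise.
\end{enumerate}
\end{thm}

As usual, a shift of a semistable object of the heart is also called semistable. In \cite{LLM}, part (4) is stated under the hypotheses $f\ch_1(\Ec)>0$, $\chi(\Ec)\geq0$ and $\alpha+m\gg0$. We do not need them; for the case $\chi(\Ec)=0$, see Remark \ref{rem:shift}. We also reprove the converse statement \cite[Theorem 4.1(B)]{LLM}.

Two approaches to the theorem are known. The proof in \cite{LLM} works inside $\Bl$, cuts it into pieces using several torsion tuples, and estimates phases case by case. The Harder-Narasimhan (HN) property rests there on six finiteness statements, for whose proofs the reader is sent to their threefold analogues in \cite{Lo14}. The second approach, which is the closest to ours, is due to Lo \cite{Lo20}. He proves a general comparison theorem for stability functions on two different hearts, and uses it to match $Z^l$-stability with Bayer's large volume limit. The HN property can then be imported from \cite[Theorem 3.2.2]{Bayer}, which is proved in \cite[Section 7]{Bayer} using perverse coherent sheaves. Statements about sheaves reduce in this way to statements about the large volume limit. This also covers 1-dimensional sheaves, so we claim no novelty for the statement of (4). Lo-Martinez \cite{LM} and Yoshioka \cite{Yos22} compare Bridgeland stability conditions before passing to the limit, using estimates for the Gieseker chamber. Yoshioka \cite{Yos26} studies a related notion of stability for sheaves.

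We pull $\Bl$ back by $\Phi[1]$ and do all the work in the resulting heart $\Ac=\langle\Fc,\Tc[-1]\rangle$. We use only two properties of the torsion pair $(\Tc,\Fc)$:
\begin{center}
\emph{nonzero sheaves in $\Tc$ are torsion with $\chi>0$, and torsion sheaves in $\Fc$ have $\chi\leq0$.}
\end{center}
Parts (2)--(4) then follow from long exact sequences of cohomology. Part (1) follows from one finiteness statement: \emph{a monotone chain of subobjects in $\Ac$ stabilises if $\delta$ is bounded below on it.} No second stability condition is involved. The proof does not use Bayer's theorem, the existence of Bridgeland stability conditions, the Bogomolov inequality, or the behaviour of semistable sheaves on the fibers. Apart from elementary facts about coherent sheaves, its only inputs are the facts on tilting in \ref{para:tilt} and the three standard properties of $\Phi$ in \ref{para:FM}.

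The article is organised as follows. Section \ref{sec:prelim} fixes notation. Section \ref{sec:heart} constructs $\Bl$ and proves the two sign conditions. Parts (2) and (3) are proved in Section \ref{sec:slope}, part (1) in Section \ref{sec:HN}, and part (4) in Section \ref{sec:onedim}. The last three sections are independent of one another.

Several ingredients come from earlier work, although we prove them here. The central charge formula \eqref{eq:Z}, and the observation that $\Ac$ is a tilt of $\Coh(X)$ at a class of torsion sheaves, are in \cite[Sections 2 and 3]{LLM}. The sign of the fiber degree used in Proposition \ref{prop:heart} goes back to \cite[Section 6]{FMTes}. The idea of carrying the whole stability condition across $\Phi$ is from \cite{Lo20}, and the sign argument of Section \ref{sec:onedim} is a concrete case of the one in \cite[Section 3]{Lo20}. Double duals are used to stop ascending chains in \cite[Section 7]{SCK3}. Our passage from chain conditions to HN filtrations is adapted from \cite{Rud} and \cite[Lemma 1.3.5]{HL}. What this article adds is the reduction of the whole theorem to the two sign conditions, and in particular Proposition \ref{prop:chain}.

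\section{Preliminaries}\label{sec:prelim}

\subsection{The elliptic surface}
We work over $\mathbb{C}$. The map $p\colon X\to B$ is a flat morphism from a smooth projective surface to a smooth projective curve. Its fibers are integral curves of arithmetic genus $1$, and the section $\Theta$ avoids their singular points. All sheaves are coherent, a torsion sheaf is a sheaf of rank zero, and $H^i(E)$ is the $i$-th cohomology sheaf of a complex $E$.

\subsection{Numerical invariants}
Write $r=\ch_0$. The functions $r,\delta,\chi$ are additive on exact triangles, and $\chi$ takes values in $\frac12\mathbb{Z}$. Put $\varepsilon=\min\{1,\alpha\}$. An integral curve on $X$ is either a fiber or has intersection number at least $1$ with $f$. Its degree with respect to $\alpha\oo=(\Theta+mf)+\alpha f$ is therefore at least $\varepsilon$. Hence a torsion sheaf $T$ satisfies
\begin{equation}\label{eq:torsion}
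\begin{cases}
\delta(T)\geq\varepsilon&\text{if }\dim T=1,\\
\delta(T)=0\text{ and }\chi(T)=\mathrm{length}(T)&\text{if }\dim T\leq0.
\end{cases}
\end{equation}

\subsection{Stability of sheaves}
In positive rank we have $\delta/r=\alpha\mu_\oo-\frac e2$, where $\mu_\oo=\oo\ch_1/\ch_0$. So $\mu_\oo$-(semi)stability can be tested with $\delta/r$. A pure 1-dimensional sheaf $\Ec$ is \emph{twisted $\oo$-Gieseker semistable} if $\chi(S)/\delta(S)\leq\chi(\Ec)/\delta(\Ec)$ for all nonzero subsheaves $S$. This is the definition in \cite[Section 6]{LLM}, because on torsion sheaves $\delta=\alpha\,\oo\,\ch_1$ and $\chi$ is the twisted Euler characteristic used there.

\subsection{The volume section}\label{para:volume}
Since $\Theta+mf$ is ample, we have $m-e>0$ and $2m-e>0$. The constraint on $\omega^2$ reads
\[
(m-\tfrac e2)u^2+uv=\alpha+m-e.
\]
It determines $u$ as a function of $v$ that decreases to $0$. Hence
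\[
t:=m-e+v/u\longrightarrow\infty\qquad\text{as }v\to\infty .
\]
For real functions of $v$, we write $a\prec b$ (resp.\ $a\preceq b$) if $a<b$ (resp.\ $a\leq b$) for all $v\gg0$.

The parameter $w=v+(m-\frac e2)u=(\alpha+m-e)/u$ increases with $v$, and $w-v\to0$. We have $\omega=u(\Theta+\frac e2f)+wf$, so $wZ_\omega$ is a polynomial in $w$. As in \cite[Section 3]{LLM}, this is the sense in which $Z_\omega$ is a polynomial central charge.

\subsection{Polynomial stability}\label{para:poly}
Let $\Bc$ be the heart of a bounded t-structure on $D^b(X)$. Following \cite[Section 2.3]{Bayer}, $Z_\omega$ defines a \emph{polynomial stability condition} on $\Bc$ if two conditions hold.
\begin{itemize}
\item \emph{Positivity.} For each nonzero $F\in\Bc$ and all $v\gg0$, we have $Z_\omega(F)\in\mathbb{R}_{>0}\exp(i\pi\phi(F))$ with $\phi(F)\in(0,1]$. The function $\phi(F)$ of $v$ is the \emph{phase} of $F$.
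\item \emph{The HN property.} Each object of $\Bc$ has a finite filtration whose factors are semistable, with phases strictly decreasing for $\prec$.
\end{itemize}
Here a nonzero $F\in\Bc$ is \emph{stable} (resp.\ \emph{semistable}) if $\phi(M)\prec\phi(N)$ (resp.\ $\phi(M)\preceq\phi(N)$) whenever $0\to M\to F\to N\to0$ is exact in $\Bc$ and $M,N\neq0$.

\subsection{Torsion pairs and tilting}\label{para:tilt}
A \emph{torsion pair} in $\Coh(X)$ is a pair $(\Tc,\Fc)$ of full subcategories with $\Hom(\Tc,\Fc)=0$, such that every sheaf has a subsheaf in $\Tc$ with quotient in $\Fc$. Then $\Tc$ is closed under quotients and $\Fc$ under subsheaves. Angle brackets denote extension closure. We use two standard facts.
\begin{itemize}
\item[(T1)] For a torsion pair, $\langle\Fc[1],\Tc\rangle$ is the heart of a bounded t-structure. Its objects are the complexes with $H^{-1}\in\Fc$, $H^0\in\Tc$ and no other cohomology \cite[Chapter I, Section 2]{HRS}.
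\item[(T2)] Let $\Ac$ be the heart of a bounded t-structure, and suppose that its objects have cohomology only in degrees $0$ and $1$. Then $\Tc=\Ac[1]\cap\Coh(X)$ and $\Fc=\Ac\cap\Coh(X)$ form a torsion pair, and $\Ac=\langle\Fc,\Tc[-1]\rangle$ \cite[Lemma 1.1.2]{Pol}.
\end{itemize}
For example, $\Bc_\omega=\langle\Fc_\omega[1],\Tc_\omega\rangle$. Here $\Tc_\omega$ consists of the sheaves whose quotients of positive rank all have $\omega\ch_1>0$, and $\Fc_\omega$ consists of the torsion-free sheaves whose subsheaves all have $\omega\ch_1\leq0$.

\subsection{Fourier-Mukai transforms}\label{para:FM}
We take the following from \cite[Section 6.2]{FMNT}. The formulas in (F3) are read off from \cite[(6.21)]{FMNT}.
\begin{itemize}
\item[(F1)] There is a relative Fourier-Mukai transform $\whPhi$ that is quasi-inverse to $\Phi[1]$.
\item[(F2)] Both $\Phi$ and $\whPhi$ take sheaves to complexes with cohomology only in degrees $0$ and $1$.
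\item[(F3)] If $E\in D^b(X)$ and $F=\Phi E[1]$, then
\begin{align*}
r(F)&=-f\ch_1(E),& \Theta\ch_1(F)&=-\chi(E)-e\,r(E),\\
f\ch_1(F)&=r(E),& \ch_2(F)&=(\Theta+ef)\ch_1(E)-\tfrac e2r(E).
\end{align*}
\end{itemize}
Substituting (F3) and $\omega^2/2=\alpha+m-e$ into $Z_\omega$ gives
\begin{equation}\label{eq:Z}
Z(E):=Z_\omega(\Phi E[1])=-\delta(E)+iu\bigl(t\,r(E)-\chi(E)\bigr).
\end{equation}

\section{Constructing the limit heart and its transform}\label{sec:heart}

\subsection{The limit heart}
For any sheaf $F$ we have
\begin{equation}\label{eq:lex}
u^{-1}\omega\ch_1(F)=(\Theta+mf)\ch_1(F)+\tfrac vu\,f\ch_1(F),
\end{equation}
so the sign of $\omega\ch_1(F)$ is constant for $v\gg0$. Define
\begin{align*}
\Tc^l&=\{F\in\Coh(X):\ \omega\ch_1(Q)\succ0\text{ for all quotients $Q$ of $F$ of positive rank}\},\\
\Fc^l&=\{F\text{ torsion-free}:\ \omega\ch_1(S)\preceq0\text{ for all subsheaves $S$ of $F$}\},
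\end{align*}
and $\Bl=\langle\Fc^l[1],\Tc^l\rangle$. These are the categories of \cite[Section 3]{LLM}. All torsion sheaves lie in $\Tc^l$, and $\omega\ch_1\succeq0$ on $\Bl$.

\begin{lem}\label{lem:limit}
The pair $(\Tc^l,\Fc^l)$ is a torsion pair, so $\Bl$ is the heart of a bounded t-structure. A sheaf lies in $\Tc^l$ (resp.\ $\Fc^l$) if and only if it lies in $\Tc_\omega$ (resp.\ $\Fc_\omega$) for all $v\gg0$.
\end{lem}

\begin{proof}
Considering images shows that $\Hom(\Tc^l,\Fc^l)=0$. The category $\Tc^l$ is closed under quotients. It is also closed under extensions, since a quotient of an extension is an extension of quotients. Given a sheaf, let $F$ be its quotient by a maximal subsheaf lying in $\Tc^l$. Then $F$ has no nonzero subsheaf in $\Tc^l$, and in particular it is torsion-free. Suppose some $S\subseteq F$ has $\omega\ch_1(S)\succ0$, and choose such an $S$ of least rank. If $S/S'$ has positive rank, then $\omega\ch_1(S')\preceq0$ by minimality, so $\omega\ch_1(S/S')\succ0$. Thus $0\neq S\in\Tc^l$, which is a contradiction. Hence $F\in\Fc^l$, proving the first assertion.

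In the second assertion, the `if' part is clear. For the converse, fix a sheaf $F$. There is a constant $C$ such that $(\Theta+mf)\ch_1$ is at most $C$ on subsheaves of $F$, and at least $-C$ on quotients of $F$. (Filter $F$ so that each factor is torsion, or torsion-free of rank one. For such factors the bounds are clear.) Let $v/u>C$. If $F\in\Tc^l$ and $Q$ is a quotient of positive rank, then $f\ch_1(Q)\geq1$ or $f\ch_1(Q)=0$. In the first case $\omega\ch_1(Q)>0$ by \eqref{eq:lex}. In the second case the sign of $\omega\ch_1(Q)$ does not depend on $v$, so it is again positive. Thus $F\in\Tc_\omega$. Likewise, a subsheaf $S$ of $F\in\Fc^l$ has $f\ch_1(S)\leq-1$ or $f\ch_1(S)=0$, and in both cases $\omega\ch_1(S)\leq0$.
\end{proof}

From now on we work in the heart $\Ac=\whPhi\Bl$.

\begin{prop}\label{prop:heart}
We have $\Ac=\langle\Fc,\Tc[-1]\rangle$ for a torsion pair $(\Tc,\Fc)$ in $\Coh(X)$ such that:
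\begin{itemize}
\item[(a)] every nonzero sheaf in $\Tc$ is torsion and has $\chi>0$;
\item[(b)] every nonzero torsion sheaf in $\Fc$ has $\chi\leq0$, and hence $\delta\geq\varepsilon$.
\end{itemize}
In particular, $\Fc$ contains all torsion-free sheaves, and $\Tc$ contains all 0-dimensional sheaves.
\end{prop}

\begin{proof}
We first claim that a sheaf $F$ lies in $\Tc^l$ whenever $\whPhi F$ is a sheaf. Let $Q$ be a quotient of $F$ of positive rank. By (F2), $\whPhi Q$ is also a sheaf. By (F3) it has $f\ch_1=-r(Q)<0$, so it is not torsion, because $f$ is nef. Hence $f\ch_1(Q)=r(\whPhi Q)>0$, which proves the claim.

Now let $F\in\Fc^l$ and $E^i=H^i(\whPhi F)$. Applying $\Phi[1]$ to the exact triangle $E^0\to\whPhi F\to E^1[-1]$ gives an exact triangle
\[
\Phi E^0[1]\to F\to\Phi E^1 .
\]
By (F2) and the long exact sequence, $\Phi E^0[1]$ is a subsheaf of $F$. It lies in $\Tc^l$ by the claim, so it is zero. Thus $\whPhi$ takes $\Fc^l[1]$ into $\Coh(X)$. Together with (F2) for $\Tc^l$, this shows that objects of $\Ac$ have cohomology only in degrees $0$ and $1$. Now (T2) provides the torsion pair.

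(a) Let $0\neq T\in\Tc$. Then $\Phi T$ lies in $\Bl$ and has no cohomology in degree $-1$, so it is a nonzero sheaf in $\Tc^l$. By \eqref{eq:Z},
\[
Z_\omega(\Phi T)=\delta(T)+iu\bigl(\chi(T)-t\,r(T)\bigr).
\]
The imaginary part is $\succeq0$, so $r(T)=0$ and $\chi(T)\geq0$. If $\chi(T)=0$, then $\Phi T\in\Tc^l$ has $\omega\ch_1=0$, so it is 0-dimensional. But then $\delta(T)=Z_\omega(\Phi T)<0$, contrary to \eqref{eq:torsion}.

(b) If $F\in\Fc$ is torsion, then $-u\chi(F)=\omega\ch_1(\Phi F[1])\succeq0$. The bound on $\delta$ follows from \eqref{eq:torsion}.

Finally, a torsion-free sheaf has no nonzero subsheaf in $\Tc$ by (a), and a 0-dimensional sheaf has no nonzero quotient in $\Fc$ by (b).
\end{proof}

\begin{cor}\label{cor:pos}
Every nonzero $E\in\Ac$ satisfies one of the following:
\begin{itemize}
\item[(i)] $r(E)>0$;
\item[(ii)] $r(E)=0$ and $\chi(E)<0$;
\item[(iii)] $r(E)=\chi(E)=0$, and $E$ is a sheaf with $\delta(E)\geq\varepsilon$.
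\end{itemize}
Consequently $Z_\omega$ satisfies positivity on $\Bl$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:heart}, $r(E)=r(H^0(E))\geq0$. If $r(E)=0$, then $\chi(E)=\chi(H^0(E))-\chi(H^1(E))\leq0$. Equality forces $H^1(E)=0$, and then (b) gives $\delta(E)\geq\varepsilon$. Positivity follows from \eqref{eq:Z}.
\end{proof}

\subsection{Phases of objects}\label{para:phases}
The equivalence $\Phi[1]\colon\Ac\to\Bl$ identifies $Z$ with $Z_\omega$. We use it to speak of phases and (semi)stability in $\Ac$. Phases are compared by the alternating biadditive form
\begin{equation}\label{eq:Delta}
\begin{split}
\Delta(M,N)&:=u^{-1}\,\Im\bigl(\overline{Z(M)}\,Z(N)\bigr)\\
&\phantom{:}=t\bigl(r(M)\delta(N)-r(N)\delta(M)\bigr)+\delta(M)\chi(N)-\delta(N)\chi(M).
\end{split}
\end{equation}
For nonzero $M,N\in\Ac$ and $v\gg0$, the difference $\phi(N)-\phi(M)$ has the same sign as $\Delta(M,N)$. Since $\Delta(M,N)$ is a polynomial in $t$, phases are totally ordered by $\preceq$. For an exact sequence
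\begin{equation}\label{eq:ses}
0\to M\to E\to N\to0\qquad\text{in $\Ac$, with }M,N\neq0,
\end{equation}
we have $\Delta(M,E)=\Delta(M,N)=\Delta(E,N)$. This is the \emph{see-saw property}: $\phi(E)$ lies between $\phi(M)$ and $\phi(N)$, strictly so unless all three are equal.

\subsection{Quotients of a sheaf}
Suppose that $E$ in \eqref{eq:ses} is a sheaf. The long exact sequence of cohomology shows that $N$ is a sheaf in $\Fc$, and gives an exact sequence of sheaves
\begin{equation}\label{eq:quot}
0\to J\to N\to T\to0,\qquad J=E/H^0(M),\quad T=H^1(M)\in\Tc .
\end{equation}

\section{Slope stability vs \texorpdfstring{$Z^l$}{Zl}-stability}\label{sec:slope}

Part (A) of the next theorem contains parts (2) and (3) of Theorem \ref{thm:main}. Part (B) is \cite[Theorem 4.1(B)]{LLM}.

\begin{thm}\label{thm:slope}
\leavevmode
\begin{itemize}
\item[(A)] Let $E$ be a $\mu_\oo$-stable torsion-free sheaf. Then $\Phi E[1]\in\Bl$. This object is $Z^l$-stable if $\delta(E)>0$ or if $E$ is locally free. If $\delta(E)=0$, it is $Z^l$-semistable, and its proper subobjects of the same phase are transforms of 0-dimensional sheaves.
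\item[(B)] Let $F\in\Bl$ be $Z^l$-semistable with $f\ch_1(F)\neq0$. Then $H^0(\whPhi F)$ is a $\mu_\oo$-semistable torsion-free sheaf, and $H^1(\whPhi F)$ has finite length.
\end{itemize}
\end{thm}

\begin{proof}[Proof of (A)]
We have $E\in\Fc\subset\Ac$ by Proposition \ref{prop:heart}. Take a sequence \eqref{eq:ses}, and let $J,T$ be as in \eqref{eq:quot}. The coefficient of $t$ in $\Delta(E,N)$ is
\[
r(E)\delta(N)-r(N)\delta(E)=\bigl(r(E)\delta(J)-r(J)\delta(E)\bigr)+r(E)\delta(T).
\]
If $r(J)=0$, then $N$ is a nonzero torsion sheaf in $\Fc$, so the left side is positive. If $0<r(J)<r(E)$, the right side is positive by the stability of $E$. If $r(J)=r(E)$, then $J=E$, and the right side is positive when $\dim T=1$.

So $\Delta(E,N)\succ0$, except possibly when $M=T[-1]$ with $T$ nonzero and 0-dimensional. In that case
\[
\Delta(E,N)=\Delta(E,T)=\delta(E)\,\mathrm{length}(T),
\]
which gives the assertions for $\delta(E)\geq0$. If $E$ is locally free, this case does not occur, because Serre duality gives
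\[
\Hom(T[-1],E)=\Ext^1(T,E)\cong H^1(X,E^*\otimes T\otimes K_X)^*=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (B)]
The object $E=\whPhi F$ is semistable in $\Ac$, and $r(E)=f\ch_1(F)>0$. Put $G=H^0(E)$. If $S\subseteq G$ is a subsheaf with $G/S$ torsion-free or zero, then $S$ and $G/S$ lie in $\Fc$. So $S\subseteq G\subseteq E$ in $\Ac$, and $\Delta(S,E)\succeq0$. Taking the coefficient of $t$ gives
\[
r(E)\delta(S)\leq r(S)\delta(E).
\]
When $S$ is the torsion subsheaf of $G$, this says $\delta(S)\leq0$, so $S=0$ by Proposition \ref{prop:heart}(b). When $S=G$, it says $\delta(H^1(E))\leq0$, so $H^1(E)$ has finite length and $\delta(G)=\delta(E)$. For the remaining $S$, it now says that $G$ is $\mu_\oo$-semistable.
\end{proof}

\section{The Harder-Narasimhan property of \texorpdfstring{$Z^l$}{Zl}-stability}\label{sec:HN}

All the finiteness that we need is in the following statement.

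\begin{prop}\label{prop:chain}
Let $E\in\Ac$ and $C\in\mathbb{R}$. The subobjects $A\subseteq E$ with $\delta(A)\geq C$ satisfy the ascending and the descending chain condition.
\end{prop}

\begin{proof}
Suppose $A_0,A_1,\dots$ is an infinite strictly monotone chain of such subobjects. We will discard finitely many terms and renumber whenever convenient. Let $Q_i\neq0$ be the quotient of the larger of $A_i,A_{i+1}$ by the smaller. The ranks $r(A_i)$ are monotone and lie between $0$ and $r(E)$, so we may assume $r(Q_i)=0$ for all $i$. Then the cohomology sheaves of $Q_i$ are torsion, and $\chi(Q_i)\leq0$ by Corollary \ref{cor:pos}.

Put $M_i=A_i$ if the chain descends, and $M_i=E/A_i$ if it ascends. In both cases
\[
\chi(M_{i+1})=\chi(M_i)-\chi(Q_i)\geq\chi(M_i).
\]
We claim that $\chi(M_i)$ is bounded above. Let $G_i$ be $H^0(M_i)$ in the descending case, and $H^0(M_i)$ modulo its torsion subsheaf in the ascending case. Proposition \ref{prop:heart} gives $\chi(M_i)\leq\chi(G_i)$, so it is enough to show that the sheaves $G_i$ stabilise.

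\emph{Descending case.} Here $G_{i+1}\subseteq G_i$, and $G_i/G_{i+1}\subseteq H^0(Q_i)$ is a torsion sheaf in $\Fc$. So each proper inclusion lowers $\delta$ by at least $\varepsilon$. Since $\delta(G_i)=\delta(A_i)+\delta(H^1(A_i))\geq C$, only finitely many inclusions are proper.

\emph{Ascending case.} The exact sequence $0\to Q_i\to M_i\to M_{i+1}\to0$ induces an injection $G_i\to G_{i+1}$ with torsion cokernel. As $H^1(M_i)$ is a quotient of the torsion sheaf $H^1(E)$, we have
\[
\delta(G_i)\leq\delta(H^0(M_i))=\delta(M_i)+\delta(H^1(M_i))\leq\delta(E)-C+\delta(H^1(E)).
\]
By \eqref{eq:torsion}, we may therefore assume that all the cokernels have finite length. The $G_i$ then form an ascending chain of subsheaves of $G_0^{**}$, which stabilises.

This proves the claim. Since $\chi$ takes values in $\frac12\mathbb{Z}$, we may now assume $\chi(Q_i)=0$ for all $i$. By Corollary \ref{cor:pos}, each $Q_i$ is a sheaf with $\delta(Q_i)\geq\varepsilon$. In the descending case, this gives $\delta(A_i)\to-\infty$. In the ascending case, the objects $A_i/A_0$ are sheaves, and they form an infinite strictly ascending chain of subsheaves of $H^0(E/A_0)$. Both conclusions are impossible.
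\end{proof}

\begin{thm}\label{thm:HN}
Every object of $\Ac$, and hence every object of $\Bl$, has an HN filtration.
\end{thm}

\begin{proof}
Let $0\neq E\in\Ac$, and let $\Sc$ be the set of nonzero subobjects $A\subseteq E$ with $\phi(A)\succeq\phi(E)$.

\emph{Step 1: $\Sc$ satisfies both chain conditions.} Let $A\in\Sc$ with $\delta(A)<0$. For $v\gg0$, positivity gives $0<\Im Z(A)\leq\Im Z(E)$. Together with $\Delta(E,A)\succeq0$, this yields
\[
\delta(E)\,\Im Z(A)\leq\delta(A)\,\Im Z(E)\leq\delta(A)\,\Im Z(A).
\]
So $\delta\geq\min\{0,\delta(E)\}$ on $\Sc$, and Proposition \ref{prop:chain} applies.

Call a nonzero subobject $A\subseteq E$ \emph{dominant} if every nonzero subobject of $E/A$ has phase $\prec\phi(A)$. Dominant subobjects lie in $\Sc$ by the see-saw property, and $E$ itself is dominant.

\emph{Step 2: $E$ has a semistable dominant subobject.} By Step 1 there is a minimal dominant subobject $A$. Suppose it is not semistable. By Step 1 again, we can choose $G$ maximal among the nonzero subobjects of $A$ with phase $\succ\phi(A)$. If $G\subsetneq G'\subseteq A$, then $\phi(G')\preceq\phi(A)\prec\phi(G)$, so $\phi(G'/G)\prec\phi(G)$. Thus all nonzero subobjects of $A/G$ have phase $\prec\phi(G)$. The same holds for $E/A$, because $A$ is dominant. By the see-saw property, it then holds for the extension $E/G$. So $G\subsetneq A$ is dominant, contradicting the choice of $A$.

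\emph{Step 3: the filtration.} Put $A_0=0$. As long as $A_i\neq E$, apply Step 2 to $E/A_i$ to obtain a semistable dominant subobject $A_{i+1}/A_i$. By dominance, the phases of these factors decrease strictly. It follows that $\phi(A_i/A_{i-1})\preceq\phi(A_i)$ for $i\geq1$, so $A_i$ is dominant in $E$ and lies in $\Sc$. By Step 1, the process ends with $A_n=E$.
\end{proof}

In view of \ref{para:volume} and \ref{para:poly}, part (1) of Theorem \ref{thm:main} follows from Lemma \ref{lem:limit}, Corollary \ref{cor:pos} and Theorem \ref{thm:HN}.

\section{Transforms of semistable 1-dimensional sheaves}\label{sec:onedim}

It remains to prove part (4) of Theorem \ref{thm:main}.

\begin{thm}\label{thm:onedim}
Let $\Ec$ be a 1-dimensional twisted $\oo$-Gieseker semistable sheaf. If $\chi(\Ec)>0$, then $\Phi\Ec$ is a $Z^l$-semistable object of $\Bl$. If $\chi(\Ec)\leq0$, the same holds for $\Phi\Ec[1]$.
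\end{thm}

\begin{proof}
In rank zero, \eqref{eq:Delta} becomes $\Delta(M,N)=\delta(M)\chi(N)-\delta(N)\chi(M)$. The hypothesis on $\Ec$ says that $\Delta(S,\Ec)\geq0$ for all subsheaves $S$. Equivalently, $\Delta(\Ec,J)\geq0$ for all quotient sheaves $J$.

\emph{Suppose $\chi(\Ec)>0$.} By Proposition \ref{prop:heart}(b), every nonzero torsion sheaf $F\in\Fc$ has $\Delta(F,\Ec)>0$. So no such $F$ is a quotient of $\Ec$. Hence $\Ec\in\Tc$ and $\Ec[-1]\in\Ac$. Take a sequence \eqref{eq:ses} with $E=\Ec[-1]$. Its long exact sequence shows that $M=G[-1]$ with $G\in\Tc$, and gives
\[
0\to F\to G\to S\to0,\qquad F=H^0(N)\in\Fc,\quad S\subseteq\Ec .
\]
Since $G$ is torsion, so is $F$. Therefore $\Delta(M,\Ec[-1])=\Delta(F,\Ec)+\Delta(S,\Ec)\geq0$, and $\Ec[-1]$ is semistable.

\emph{Suppose $\chi(\Ec)\leq0$.} By Proposition \ref{prop:heart}(a), every nonzero $T\in\Tc$ has $\Delta(\Ec,T)>0$. So no such $T$ is a subsheaf of $\Ec$. Hence $\Ec\in\Fc\subset\Ac$. For a sequence \eqref{eq:ses} with $E=\Ec$, we get $\Delta(\Ec,N)=\Delta(\Ec,J)+\Delta(\Ec,T)\geq0$ from \eqref{eq:quot}. So $\Ec$ is semistable.
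\end{proof}

\begin{rem}\label{rem:shift}
In \cite[Section 6]{LLM}, the transform $\Phi\Ec$ is placed in $\Tc^l$ also when $\chi(\Ec)=0$. In this case the shift in Theorem \ref{thm:onedim} is necessary. Indeed, $Z_\omega(\Phi\Ec)=\delta(\Ec)$ is then a positive real number by \eqref{eq:Z}, so $\Phi\Ec\notin\Bl$. The sheaf $\Ec=\OO_\Theta$ is an example. The statement of \cite[Theorem 1.1(4)]{LLM} is correct with the usual convention that semistability is invariant under shifts.
\end{rem}

\end{document}
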